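\documentclass[11pt,a4paper]{article}
\usepackage{latexsym,amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\re}{\mathfrak{Re}\,}
\newcommand{\im}{\mathfrak{Im}\,}
\newcommand{\pf}[1]{\medskip\noindent\textbf{#1}}

\begin{document}
\title{The optimal exponent in the Jacobian bound\\ for $\sigma$-harmonic mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Alessandrini and Nesi proved that a periodic $\sigma$-harmonic homeomorphism $U$ of the plane satisfies $|U(E)|\geq C|E|^\delta$ for subsets $E$ of the unit cell, with an unspecified exponent depending on the ellipticity constants $\alpha,\beta$. We show that the optimal exponent is $\sqrt{\beta/\alpha}$, whether or not $\sigma$ is symmetric, and that the bound holds at this value. More generally, we find the optimal exponent for every compact, rotation invariant set of conductivities. The estimate holds at all scales and has a local version. It gives the sharp negative integrability of the Jacobian of locally invertible $\sigma$-harmonic mappings, and of the Wronskian of primary pairs of Beltrami operators.
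\end{abstract}

\noindent{\small\textit{2020 Mathematics Subject Classification}: 30C62, 35J47, 35B27}

\noindent{\small\textit{Keywords}: $\sigma$-harmonic mappings, Beltrami operators, area distortion}

\section{Introduction.}
We first recall the Jacobian bound that we are going to sharpen. We then state the results and compare them with earlier work.

\subsection{$\sigma$-harmonic mappings and their Jacobians.}
We identify $x\in\R^2$ with $z=x_1+ix_2$ and write $J$ for the counterclockwise rotation by a right angle. For a real $2\times2$ matrix $\sigma$, not necessarily symmetric, put
\[
\lambda(\sigma)=\min_{|\xi|=1}\sigma\xi\cdot\xi\ .
\]
We call $\sigma$ \emph{elliptic} if $\lambda(\sigma)>0$. The class $\mathcal M(\alpha,\beta)$ of Murat and Tartar \cite{mt} consists of the matrices with $\lambda(\sigma)\geq\alpha$ and $\lambda(\sigma^{-1})\geq1/\beta$, where $0<\alpha\leq\beta$.

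Let $\sigma$ be a measurable function on an open set $\Omega\subset\R^2$, with values in a compact set of elliptic matrices. A mapping $U=(u_1,u_2)\in W^{1,2}_{\rm loc}(\Omega;\R^2)$ is \emph{$\sigma$-harmonic} if ${\rm div}(\sigma\nabla u_i)=0$ for $i=1,2$. Let $Q=(0,1)^2$. When $\sigma$ is $\Z^2$-periodic, the \emph{cell solution} is the $\sigma$-harmonic mapping for which $U-x$ is periodic. It is unique up to a constant, and $\int_Q\det DU=1$.

Alessandrini and Nesi \cite[Theorem 4.1]{AN} proved that, if $\sigma$ has values in $\mathcal M(\alpha,\beta)$, the cell solution is a homeomorphism of $\R^2$ onto itself and
\begin{equation}\label{bound}
\int_E\det DU\geq C\left(\frac{|E|}{|P|}\right)^{\delta}\int_P\det DU
\end{equation}
for all squares $P$ and measurable sets $E\subset P$. Their constants $C,\delta>0$ depend on $\alpha,\beta$ and are not evaluated. They point out that their values matter for bounds on effective conductivity \cite[Remark 4.3]{AN}. For locally one-to-one, sense preserving $\sigma$-harmonic mappings they proved that $\log\det DU$ is locally in BMO \cite[Theorem 3.1]{AN}, extending their result for symmetric $\sigma$ \cite{AN01}. Thus some negative power of $\det DU$ is locally integrable.

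\subsection{The optimal exponent.}
For a nonempty compact set $\K$ of elliptic matrices, define
\begin{equation}\label{delta}
\delta(\K)=\min_{c>0,\ b\in\R}\ \max_{\sigma\in\K}\ \frac{c^2+\det(\sigma-bJ)}{2c\,\lambda(\sigma)}\ \geq1\ .
\end{equation}
As usual, $tP$ is the square concentric with $P$ and dilated by the factor $t$.

\begin{theorem}\label{main}
Let $\sigma$ have values in $\K$ and let $\delta=\delta(\K)$. Let $U$ be a sense preserving $\sigma$-harmonic homeomorphism of $\Omega$ onto a convex set. Then \eqref{bound} holds for every square $P$ with $2P\subset\Omega$ and every measurable $E\subset P$, with $C>0$ depending only on $\delta$.

In particular, if $\sigma$ is periodic, the cell solution satisfies \eqref{bound} on all squares. It also satisfies
\begin{equation}\label{cell}
\int_E\det DU\geq\frac{|E|^\delta}{2\,\delta^3\,6^\delta}\qquad\hbox{for every measurable } E\subset Q\ .
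\end{equation}
\end{theorem}

\begin{theorem}\label{sharp}
Assume that $R\K R^T=\K$ for every rotation $R$, and let $\delta'<\delta(\K)$. There is no $C>0$ such that $\int_E\det DU\geq C|E|^{\delta'}$ for all discs $E\subset Q$ and the cell solutions of all periodic $\K$-valued $\sigma$.
\end{theorem}

For the usual classes, formula \eqref{delta} gives the following values (see Section \ref{misc}).
\begin{equation}\label{table}
\begin{array}{l|c}
\K&\delta(\K)\\ \hline
\rule{0pt}{14pt}\mathcal M(\alpha,\beta)\hbox{, or its symmetric elements}&\sqrt{\beta/\alpha}\\[3pt]
\{tI:\alpha\leq t\leq\beta\}\hbox{, or }\{\alpha I,\beta I\}&(\alpha+\beta)/(2\sqrt{\alpha\beta})\\[3pt]
\hbox{the Beltrami class }|\mu|+|\nu|\leq\frac{K-1}{K+1}&K
\end{array}
\end{equation}
Here $\mu,\nu$ are the complex dilatations of $\sigma$, recalled in \eqref{beltrami}.

\begin{corollary}\label{cor}
Let $\sigma$ have values in $\K$, and assume $\delta=\delta(\K)>1$. If $U$ is $\sigma$-harmonic, locally one-to-one and sense preserving in $\Omega$, then $1/\det DU$ belongs locally to weak $L^{1/(\delta-1)}$. In particular
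\[
(\det DU)^{-\epsilon}\in L^1_{\rm loc}(\Omega)\qquad\hbox{for } 0<\epsilon<\frac1{\delta-1}\ .
\]
The Jacobian of a cell solution is a Muckenhoupt $A_q$ weight for every $q>\delta$.
\end{corollary}

In $\mathcal M(\alpha,\beta)$ the range of $\epsilon$ cannot be enlarged. This is shown by a constant multiple of the coefficient in the example of Meyers \cite{meyers},
\begin{equation}\label{meyers}
\sigma_0(x)=\delta I+\Big(\frac1\delta-\delta\Big)\frac{x\otimes x}{|x|^2}\ ,\qquad U_0(x)=|x|^{\delta-1}x\ ,
\end{equation}
for which $\det DU_0=\delta|x|^{2\delta-2}$.

\subsection{Earlier results and the method of proof.}
The positivity of the Jacobian was conjectured, in the language of Beltrami operators, by Bojarski, D'Onofrio, Iwaniec and Sbordone \cite{bdis}. After \cite{AN} it was studied further by Astala and J\"a\"askel\"ainen \cite{aj} and by J\"a\"askel\"ainen \cite{j}. These works rest on reverse H\"older inequalities for adjoint equations and do not give sharp exponents.

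Sharp exponents were known in special situations. If $\sigma$ is symmetric and $\det\sigma=1$, the question reduces to Astala's area distortion theorem \cite{astala}. For the Beltrami class with $K<2$, the range $\epsilon<1/(K-1)$ also follows from that theorem, because $1/|\det A|$ is the mean of $|A\xi|^{-2}$ over the unit circle. This argument needs $\epsilon\geq1$, so it fails for $K\geq2$.

Recently Lu, Yan, Yu and Zhou \cite[Sections 2 and 3]{lyyz} obtained the sharp weak-type bound for the reciprocal of a positive solution of $a_{x_1x_1}+(ca)_{x_2x_2}=0$. This corresponds to $\sigma={\rm diag}(1,c)$ and $u_1=x_1$. Nascimento and Teixeira \cite{nt} found the related sharp exponent in the planar $W^{2,\epsilon}$ estimate. Agazzi et al.\ \cite{iw} proved Iwaniec's conjecture on the Beurling--Ahlfors transform, which strengthens Astala's theorem for a single planar mapping. To our knowledge, the optimal $\delta$ in \eqref{bound} has not been determined for any of the classes \eqref{table}. The difficulty is that $U$ need not be quasiconformal, so that $\det DU$ may be small where $DU$ is not.

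Our proof regards $U$ and its stream functions as a spacelike surface in a space of signature $(2,2)$. This is a form of Minty's correspondence \cite{minty}, and such surfaces also occur in the dimer model \cite{clr}. For $s>0$ we keep a closed set of points on which the squared length of each chord of the surface is at least $s|z-z'|^2$. As $s$ grows, some points have to be removed. Kirszbraun's extension theorem bounds the rate of removal with the exact constant. The idea of deriving sharp integrability from a Lipschitz truncation and a null Lagrangian is central to \cite{iw}, where a scalar function is truncated by an $L^2$ projection. The truncation used here is different, and we use neither the theorem of \cite{iw} nor that of \cite{astala} to prove Theorem \ref{main}.

Section \ref{prel} introduces the surface. Section \ref{chords} contains the main step, Proposition \ref{removal}. Section \ref{periodic} proves \eqref{cell}, and Section \ref{local} completes the proofs of the results above. Elementary computations are postponed to Section \ref{misc}. Section \ref{further} discusses primary pairs and upper bounds.

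\section{Preliminaries.}\label{prel}
For constants $c>0$ and $b\in\R$, the matrices $\sigma$ and $(\sigma-bJ)/c$ have the same harmonic functions. We may therefore assume that the minimum in \eqref{delta} is attained at $c=1$, $b=0$. Then
\begin{equation}\label{class}
1+\det\sigma\leq2\delta\,\lambda(\sigma)\ .
\end{equation}
Only \eqref{class} will be used in the proof of Theorem \ref{main}. For symmetric matrices this inequality is familiar from the $G$-closure of two isotropic conductors \cite{lc}. Since $\lambda(\sigma^{-1})=\lambda(\sigma)/\det\sigma$ and $\lambda(\sigma)^2\leq\det\sigma$, it implies
\begin{equation}\label{ell}
\sigma\in\mathcal M\Big(\frac1{2\delta},2\delta\Big)\ ,\qquad \frac1{4\delta^2}\leq\det\sigma\leq4\delta^2\ .
\end{equation}

On a simply connected domain, the stream functions of $U$ are defined by $\nabla\tilde u_i=J\sigma\nabla u_i$. Set
\[
\Phi=u_1+i\tilde u_1\ ,\qquad\Psi=u_2+i\tilde u_2\ ,\qquad f_\xi=\xi_1\Phi+\xi_2\Psi\quad(\xi\in\R^2)\ .
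\]
Each $f_\xi$ solves the real linear equation $f_{\bar z}=\mu f_z+\nu\overline{f_z}$, where
\begin{equation}\label{beltrami}
\mu=\frac{\sigma_{22}-\sigma_{11}-i(\sigma_{12}+\sigma_{21})}{1+{\rm Tr}\,\sigma+\det\sigma}\ ,\qquad
\nu=\frac{1-\det\sigma+i(\sigma_{12}-\sigma_{21})}{1+{\rm Tr}\,\sigma+\det\sigma}\ .
\end{equation}
By \eqref{ell} and \cite[Proposition 1.8]{AN}, all solutions of this equation are $4\delta$-quasiregular.

\begin{lemma}\label{inj}
If $U$ is a cell solution, or a $\sigma$-harmonic homeomorphism onto a convex set, then $f_\xi$ is one-to-one for every $\xi\neq0$.
\end{lemma}

\pf{Proof.} For a cell solution, define $\sigma_{\rm eff}\xi=\int_Q\sigma\nabla(U\cdot\xi)$. Then $f_\xi$ differs by a periodic function from a linear map with determinant
\[
\sigma_{\rm eff}\xi\cdot\xi=\int_Q\sigma\nabla(U\cdot\xi)\cdot\nabla(U\cdot\xi)>0\ .
\]
So $f_\xi$ is quasiregular of degree one, hence one-to-one.

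In the second case, any two points of $\Omega$ lie in the preimage of an ellipse compactly contained in $U(\Omega)$. This preimage is a Jordan domain, and its boundary splits into two arcs on which $\re f_\xi=U\cdot\xi$ is monotone. By \cite[Theorem 1.9]{AN}, this makes $f_\xi$ one-to-one in that domain. $\Box$

\medskip
On $\C^3$ we use the indefinite Hermitian form
\[
\langle a,b\rangle=a_1\bar b_1-a_2\bar b_2-a_3\bar b_3\ ,\qquad[a]=\langle a,a\rangle\ ,
\]
and on $\C^2$ the same form without its last term. A vector $n\neq0$ is \emph{null} if $[n]=0$. We shall use two elementary facts.
\begin{itemize}
\item[(A)] If $n$ is null and $\langle a,n\rangle=0$, then $[a]\leq0$. This is the Cauchy--Schwarz inequality for the last two coordinates.
\item[(B)] On a real subspace where $[\,\cdot\,]\geq0$, the map $a\mapsto a_1$ is injective. Such a subspace has real dimension at most two.
\end{itemize}
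Define
\[
W=(w_1,w_2)=\tfrac12(\Phi+i\Psi,\ \Phi-i\Psi)\ .
\]
Then $[W]=\im(\Phi\overline\Psi)=\tilde u_1u_2-u_1\tilde u_2$, and the same identity holds for increments and for directional derivatives. Inserting $\nabla\tilde u_i=J\sigma\nabla u_i$, we find, for $v\in\R^2$,
\begin{align}
[DW\,v]&=(\sigma Jv\cdot Jv)\det DU\ ,\label{metric}\\
\det Dw_1-\det Dw_2&=\tfrac12(1+\det\sigma)\det DU\ .\label{area}
\end{align}

\pf{The smooth setting.} Until the approximation argument at the end of Section \ref{periodic}, we fix $\kappa>1$ and assume that $\sigma$ is smooth and periodic, with values in
\[
\mathcal O_\kappa=\{\sigma:\ \lambda(\sigma)>0,\ \ 1+\det\sigma<2\kappa\lambda(\sigma)\}\ .
\]
Let $U$ be the cell solution. It is a smooth homeomorphism. For H\"older continuous $\sigma$, a locally one-to-one $\sigma$-harmonic mapping has nonvanishing Jacobian \cite[Theorem 1.1]{AN18}, so $\det DU>0$ everywhere. We multiply $W$ by a positive constant and define $d>0$ so that
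\begin{equation}\label{d}
\det Dw_1-\det Dw_2=\kappa d\ ,\qquad\int_Qd=1\ .
\end{equation}
By \eqref{metric} and \eqref{area},
\begin{equation}\label{strict}
[DW\,v]>d\,|v|^2\qquad\hbox{for }v\neq0\ .
\end{equation}
For $s>0$ we consider the surface
\[
X(z)=X_s(z)=(W(z),\sqrt s\,z)\in\C^3\ .
\]
We also set
\[
p=\frac\kappa{\kappa-1}\ ,\qquad\Lambda=\frac{2\kappa+1}3\ ,\qquad\gamma=\frac\Lambda{\Lambda-1}\ ,
\]
\begin{equation}\label{g}
g(s,d)=(\kappa-1)(d-s)+\frac1{2\gamma}(d-\Lambda s)_+\ .
\end{equation}
The first term of $g$ determines the exponent. The second is needed only to reach the endpoint. The following algebraic consequence of \eqref{d} and \eqref{strict} is proved in Section \ref{misc}.

\begin{lemma}\label{alg}
Let $s>0$, let $n\in\C^3$ be null with $n_3\neq0$, and let $Z=\langle X_s,n\rangle:\C\to\C$. Then $2\det DZ\geq|n_3|^2g(s,d)$ everywhere.
\end{lemma}

\begin{lemma}\label{long}
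Write $W(z)=Lz+\hbox{periodic}$, with $L$ real linear. Then $[Lv]\geq|v|^2$ for all $v$. Moreover, there is $s_*>0$ such that $[W(z)-W(z')]\geq s_*|z-z'|^2$ for all $z,z'$. The mapping $w_1$ is a sense preserving bi-Lipschitz diffeomorphism of $\C$.
\end{lemma}

\pf{Proof.} Formula \eqref{metric}, applied to the linear parts, shows that $[Lv]$ is a positive multiple of $\sigma_{\rm eff}Jv\cdot Jv$. Hence $s=\min_{|v|=1}[Lv]$ is positive. If $v$ attains this minimum, then $n=(Lv,\sqrt s\,v)$ is null and the linear part of $Z=\langle X_s,n\rangle$ vanishes at $v$. Thus $\int_Q\det DZ=0$. Integrating the inequality of Lemma \ref{alg} gives $s\geq1$.

By Lemma \ref{inj}, the increments of $\Phi$ and $\Psi$ between two distinct points are linearly independent over $\R$. So $[W(z)-W(z')]/|z-z'|^2$ does not vanish on the connected set $\{z\neq z'\}$. It has a positive lower bound for small $|z-z'|$, by \eqref{strict}, and for large $|z-z'|$, by the first assertion. Periodicity and compactness now give $s_*$.

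It follows that $w_1$ is bi-Lipschitz. Finally, \eqref{strict} gives $|\det Dw_1|>|\det Dw_2|$, and so $\det Dw_1>0$ by \eqref{d}. $\Box$

\section{Null chords: the rate of removal.}\label{chords}
\begin{definition}
A closed periodic set $S\subset\C$, possibly empty, is \emph{$s$-admissible} if $d\geq s$ on $S$ and
\[
[W(z)-W(z')]\geq s|z-z'|^2\qquad\hbox{for all }z,z'\in S\ .
\]
\end{definition}
The last condition says that $[X_s(z)-X_s(z')]\geq0$. Note that $g(s,d)\geq0$ on $S$.

\begin{proposition}\label{removal}
Let $0<s<1$ and let $S$ be $s$-admissible. For small $h>0$ there are $(s+h)$-admissible sets $S_h\subset S$ such that
\begin{equation}\label{rate}
\limsup_{h\to0}\frac1h\int_{Q\cap(S\setminus S_h)}g(s,d)\ \leq\ \frac1s\int_{Q\setminus S}(\kappa d-s)\ .
\end{equation}
\end{proposition}

\pf{Proof of Proposition \ref{removal}. Preparation.} If $S$ is empty, the right-hand side is positive and there is nothing to prove. Assume $S\neq\emptyset$, write $X=X_s$, and put
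\[
\rho(z,z')=\frac{[X(z)-X(z')]}{|z-z'|^2}\ ,\qquad
T_h=\{(z,z')\in S\times S:\ z\neq z',\ \rho(z,z')\leq h\}\ .
\]
By \eqref{strict},
\begin{equation}\label{space}
[DX(z)v]>0\qquad\hbox{for }z\in S,\ v\neq0\ .
\end{equation}
From this, Lemma \ref{long} and $s<1$, we obtain $h_0,\eta>0$ such that
\begin{equation}\label{eta}
\eta\leq|z-z'|\leq1/\eta\qquad\hbox{on }T_{h_0}\ .
\end{equation}
So, for $h\leq h_0$, the set $T_h$ is compact modulo simultaneous integer translations of $z$ and $z'$.

We call the pairs in $T=T_0$ \emph{tight}. The \emph{chord} of a tight pair is the segment joining $X(z)$ to $X(z')$. Its direction $n=X(z)-X(z')$ is null. Let $Z=\langle X,n\rangle$, with $n$ held fixed. By (A) and \eqref{space}, $DZ(z)$ is invertible. Therefore
\begin{equation}\label{grad}
\nabla_z\rho(z,z')=\frac{2\,\nabla\re Z(z)}{|z-z'|^2}\neq0\qquad\hbox{on }T\ .
\end{equation}
By \eqref{eta}, the line of a chord contains finitely many points of $X(S)$. We call a tight pair \emph{maximal} if its chord contains all of them. The maximal pairs form a relatively open subset $T^*$ of $T$.

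We shall bound the left-hand side of \eqref{rate} by the area swept by the maximal chords. The next two lemmas define this area and estimate it. The arguments for regularity and non-crossing resemble those used for transport rays in Monge's problem.

\begin{lemma}\label{rect}
The set $T$ is locally a bi-Lipschitz image of a compact subset of $\R$. Let $(v,v')$ be a unit tangent vector to $T$ at $(z,z')$. Put $a=DX(z)v$, $b=DX(z')v'$ and $c_\theta=\theta a+(1-\theta)b$. Then $\re\langle a,n\rangle=\re\langle b,n\rangle=0$ and, for $0<\theta<1$,
\begin{equation}\label{affine}
[c_\theta]>0\ ,\qquad|\im\langle c_\theta,n\rangle|=\theta|\langle a,n\rangle|+(1-\theta)|\langle b,n\rangle|\ .
\end{equation}
\end{lemma}

\pf{Proof.} Take two tight pairs $(z_k,z_k')$, $k=1,2$, with null vectors $n^k$. Let $A=X(z_2)-X(z_1)$ and $B=X(z_2')-X(z_1')$. Admissibility, applied to $(z_2,z_1')$ and to $(z_1,z_2')$, gives $[n^1+A]\geq0$ and $[n^2-A]\geq0$. That is,
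\[
2\re\langle A,n^1\rangle\geq-[A]\ ,\qquad2\re\langle A,n^2\rangle\leq[A]\ .
\]
Since $n^2-n^1=A-B$, subtraction gives $\re\langle A,B\rangle\geq0$. The two displayed inequalities also hold with $B,-n^k$ in place of $A,n^k$.

Let both pairs tend to $(z,z')$, and let $(v,v')$ be any limit of their normalized differences. Tangent vectors are particular such limits. We obtain
\[
\re\langle a,n\rangle=\re\langle b,n\rangle=0\ ,\qquad\re\langle a,b\rangle\geq0\ .
\]
By \eqref{space}, $[c_\theta]>0$ for $0<\theta<1$. By (A), the affine function $\theta\mapsto\im\langle c_\theta,n\rangle$ has no zero in $(0,1)$. This proves \eqref{affine}.

In particular, the linear functional $(v,v')\mapsto\im\langle c_{1/2},n\rangle$ on $\R^4$ vanishes on none of these limits. By compactness of the unit sphere, it is bi-Lipschitz on a neighborhood of $(z,z')$ in $T$. $\Box$

\medskip
Thus $T/\Z^2$ is rectifiable and has finite length. At $\mathcal H^1$-almost every pair, $T$ has a tangent line, spanned by a unit vector $(v,v')$, and accumulates from both directions $\pm(v,v')$. We call these pairs \emph{regular}. Define a finite measure on $T/\Z^2$ by
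\[
dm=|\langle a,n\rangle|\,d\mathcal H^1\ .
\]
From now on, measures of sets of pairs, and integrals over such sets, are taken modulo $\Z^2$.

\begin{lemma}\label{budget}
We have $\displaystyle m(T^*)\leq2\int_{Q\setminus S}(\kappa d-s)$.
\end{lemma}

\pf{Proof.} \emph{Step 1: distinct open chords of regular maximal pairs are disjoint.} Two maximal chords on the same line coincide. Suppose that the chord of a regular pair $(z,z')$ meets another chord at a point interior to both, and that their directions $n,n'$ are independent over $\R$. Apply admissibility to $X(z)$ and each endpoint of the second chord. The two inequalities give opposite signs for $\re\langle n,n'\rangle$, so this number is zero. Hence the four endpoints are pairwise tight.

We may assume $v\neq0$, exchanging $z$ and $z'$ otherwise. For any tight pair $(z,\zeta)$, the function $[X(\cdot)-X(\zeta)]$ is nonnegative on $S$ and vanishes at $z$. Since $S$ accumulates at $z$ from both directions $\pm v$, its derivative along $v$ vanishes. It follows that $\re\langle a,n\rangle=\re\langle a,n'\rangle=0$. As $[a]>0$, the vectors $a,n,n'$ span a three-dimensional real space on which $[\,\cdot\,]\geq0$. This contradicts (B).

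\emph{Step 2: a graph containing all the chords.} The surface $X(\C)$ is the graph of $G^0=(w_2,\sqrt s\,z)\circ w_1^{-1}:\C\to\C^2$. Admissibility says that $G^0$ is $1$-Lipschitz on $w_1(S)$, for the Euclidean norms. By Kirszbraun's theorem \cite[2.10.43]{fed}, this restriction has $1$-Lipschitz extensions to $\C$. They form a convex set, compact for locally uniform convergence. The translations by $(Lk,\sqrt s\,k)$, $k\in\Z^2$, preserve $X(S)$. Acting on graphs, they define commuting continuous affine maps of this convex set. The Markov--Kakutani theorem gives a common fixed point $G=(G_1,G_2)$. Thus $(G-G^0)\circ w_1$ is periodic.

If a $1$-Lipschitz map between Euclidean spaces preserves the distance of two points, it is affine on the segment joining them. So the graph of $G$ contains every chord. Put
\[
\omega=1-\det DG_1-\det DG_2\ .
\]
Then $\omega\geq1-|\partial_1G|\,|\partial_2G|\geq0$ almost everywhere. Jacobians are null Lagrangians, so the integral of $\omega$ over $w_1(Q)$ is unchanged if $G$ is replaced by $G^0$. Also $DG=DG^0$ almost everywhere on $w_1(S)$. Changing variables and using \eqref{d}, we get
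\begin{equation}\label{omega}
\int_{w_1(Q\setminus S)}\omega=\int_{Q\setminus S}(\kappa d-s)\ .
\end{equation}

\emph{Step 3: the swept area.} Consider the Lipschitz map
\[
Y(z,z',\theta)=\theta X(z)+(1-\theta)X(z')
\]
on the product of the regular maximal pairs with $(0,1)$. Its tangential derivatives are $c_\theta$ and $n$. By Lemma \ref{rect}, they span a plane on which $[\,\cdot\,]\geq0$. By (B), the Jacobian $j\geq0$ of the first coordinate $Y_1$ is positive. The area formula \cite[3.2.22]{fed} then shows that $G$ is differentiable at $Y_1$ for almost every $(z,z',\theta)$. Since $Y=(Y_1,G(Y_1))$, the chain rule gives
\[
|\im\langle c_\theta,n\rangle|=\omega(Y_1)\,j\qquad\hbox{almost everywhere}\ .
\]
Each chord comes from two ordered pairs, so by Step 1 the map $Y_1$ is at most two-to-one. It commutes with the translations, and on each chord it belongs to $w_1(S)$ for only finitely many $\theta$. The area formula and \eqref{affine} give
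\[
\int_{T^*}\frac{|\langle a,n\rangle|+|\langle b,n\rangle|}2\,d\mathcal H^1\leq2\int_{w_1(Q\setminus S)}\omega\ .
\]
Exchanging $z$ and $z'$ shows that the left-hand side equals $m(T^*)$. Now use \eqref{omega}. $\Box$

\medskip
Choose an orthonormal frame $e_1,e_2$, and let $\partial_i\rho$ denote the derivative of $\rho$ in the variable $z$ along $e_i$. For all but countably many frames, the tight pairs with $(z-z')\cdot e_1=0$ or $|\partial_1\rho|=|\partial_2\rho|$ have $m$-measure zero. We fix such a frame. All integrands are periodic, so after translating $Q$ we may also assume that the pairs with $z\in\partial Q$ have $m$-measure zero. For $i=1,2$, let
\[
\mathcal C_i^\pm=\{(z,z'):\ z\neq z',\ \ \pm(z-z')\cdot e_1\geq0,\ \ |\partial_i\rho|\geq|\partial_{3-i}\rho|\}\ .
\]
If $\mathcal C$ is one of these four sets, put
\[
E_h(\mathcal C)=\{z:\ (z,z')\in T_h\cap\mathcal C\hbox{ for some }z'\}\ .
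\]
For $h\leq h_0$ this is a closed periodic subset of $S$.

\begin{lemma}\label{slice}
For $\mathcal C=\mathcal C_i^\pm$ we have
\[
\limsup_{h\to0}\frac1h\int_{Q\cap E_h(\mathcal C)}g(s,d)\leq\frac1s\,m(T^*\cap\mathcal C)\ .
\]
\end{lemma}

\pf{Proof.} By \eqref{grad} and compactness, after decreasing $h_0$ we can find $c>0$ and $0<r<\eta/2$ such that
\[
|\partial_i\rho(z+te_i,z')|\geq c\qquad\hbox{for }(z,z')\in T_{h_0}\cap\mathcal C,\ |t|\leq r\ .
\]
Fix a line $\ell$ parallel to $e_i$, and let $h<\min\{h_0,cr/2\}$. Suppose that $(z,z')\in T_h\cap\mathcal C$, $z\in\ell$ and $\partial_i\rho(z,z')>0$. For $h/c<t\leq r$ we have $\rho(z-te_i,z')<0$, so $z-te_i\notin S$. Hence
\begin{equation}\label{gap}
z=\zeta+te_i\ ,\qquad0\leq t\leq h/c\ ,
\end{equation}
where $\zeta\in S$ is the upper endpoint of a component of $\ell\setminus S$ of length at least $r/2$. If $\partial_i\rho(z,z')<0$, the same holds with $-e_i$ in place of $e_i$. The number of such components near $Q$ is bounded independently of $\ell$. So the length of $\ell\cap Q\cap E_h(\mathcal C)$ is $O(h)$, uniformly in $\ell$.

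Fix one such endpoint $\zeta$, say an upper one. Let $t(h)$ be the supremum of the values of $t$ arising in \eqref{gap}, or zero if there are none. Suppose that $\tau=\limsup_{h\to0}t(h)/h$ is positive. Choose $h_k\to0$ and corresponding pairs $(\zeta+t_ke_i,z_k')$ with $t_k>0$, $t_k/h_k\to\tau$ and $z_k'\to z'$. Then $(\zeta,z')\in T\cap\mathcal C$ and $\partial_i\rho(\zeta,z')>0$. Since $\rho(\zeta,z_k')\geq0$, we have $\rho(\zeta+t_ke_i,z_k')-\rho(\zeta,z_k')\leq h_k$. Therefore
\begin{equation}\label{tau}
\tau\leq1/\partial_i\rho(\zeta,z')\ .
\end{equation}

We claim that $(\zeta,z')$ can be taken maximal. Let $n=X(\zeta)-X(z')$, and let $X(z'')=X(\zeta)-\vartheta n$ with $z''\in S$ and $\vartheta\neq0$ real. Then
\[
\zeta-z''=\vartheta(\zeta-z')\ ,\qquad\nabla_z\rho(\zeta,z'')=\vartheta^{-1}\nabla_z\rho(\zeta,z')\ .
\]
If $\vartheta<0$, then $\rho(\zeta+t_ke_i,z'')<0$ for large $k$, contradicting admissibility. So the largest $\vartheta$, which is at least $1$, gives a maximal pair $(\zeta,z'')$. It belongs to $\mathcal C$ and still satisfies \eqref{tau}. This proves the claim.

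Summing over the endpoints, and using the continuity of $d$, we obtain
\[
\limsup_{h\to0}\frac1h\int_{\ell\cap Q\cap E_h(\mathcal C)}g(s,d)\leq
\sum_{\substack{(z,z')\in T^*\cap\mathcal C\\ z\in\ell\cap\overline Q}}\frac{g(s,d(z))}{|\partial_i\rho(z,z')|}\ .
\]
We integrate over the lines $\ell$. The uniform $O(h)$ bound allows Fatou's lemma for upper limits on the left. By the area formula, the right-hand side becomes
\[
\int_{T^*\cap\mathcal C}\frac{g(s,d(z))\,|\det(e_i,v)|}{|\partial_i\rho(z,z')|}\,d\mathcal H^1\ .
\]
Now $DZ(z)v=\langle a,n\rangle$ is purely imaginary. Hence \eqref{grad} gives
\[
2\,|\det DZ(z)|\,|\det(e_i,v)|=|z-z'|^2\,|\partial_i\rho|\,|\langle a,n\rangle|\ .
\]
By Lemma \ref{alg}, $2\det DZ(z)\geq s|z-z'|^2g(s,d(z))$. So the last integrand is at most $|\langle a,n\rangle|/s$. $\Box$

\pf{Proof of Proposition \ref{removal}. Conclusion.} The four sets $\mathcal C_i^\pm$ partition $T$ up to a set of $m$-measure zero. By Lemma \ref{budget}, for one of the two signs, say $+$,
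\[
m(T^*\cap\mathcal C_1^+)+m(T^*\cap\mathcal C_2^+)\leq\int_{Q\setminus S}(\kappa d-s)\ .
\]
Let $S_h$ be the closure of
\[
\{z\in S:\ d(z)\geq s+h\}\setminus\big(E_h(\mathcal C_1^+)\cup E_h(\mathcal C_2^+)\big)\ .
\]
If $(z,z')\in T_h$, then $(z,z')$ or $(z',z)$ lies in $\mathcal C_1^+\cup\mathcal C_2^+$. So $\rho>h$ for all pairs in the displayed set, and $S_h$ is $(s+h)$-admissible. Since $g(s,s)=0$, the integral of $g(s,d)$ over $Q\cap\{s\leq d<s+h\}$ is at most a constant times $h\,|Q\cap\{s<d<s+h\}|$, which is $o(h)$. Lemma \ref{slice} now gives \eqref{rate}. $\Box$

\section{The periodic case.}\label{periodic}
We integrate \eqref{rate} in $s$ against a suitable weight. The weight is constructed in Section \ref{misc}.

\begin{lemma}\label{weight}
Let $r>0$ and $\psi(d)=\frac{\kappa-1}{6r^p}(r-d)_+$. There is a continuous function $\varphi$ on $(0,\infty)$, with $0<\varphi(s)\leq s^{-p}$, such that
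\[
H(s,d)=\int_s^\infty\varphi(t)\Big(1-\frac{\kappa d}t\Big)\,dt
\]
satisfies $H(s,d)+\varphi(s)g(s,d)\geq\psi(d)$ for all numbers $0<s\leq d$.
\end{lemma}

\begin{proposition}\label{tail}
In the smooth setting, $\int_Q(r-d)_+\leq6r^p$ for $0<r<1$.
\end{proposition}

\pf{Proof.} Fix $s_1\in(r,1)$ and $\varepsilon>0$. By Lemma \ref{long}, the set $\C$ is $s_*$-admissible for some $s_*\in(0,s_1)$. For $s_*\leq s\leq s_1$ and $s$-admissible $S$, put
\[
\mathcal F(s,S)=\varepsilon s+\int_{Q\setminus S}\big(H(s,d)-\psi(d)\big)\ .
\]
Write $(s,S)\prec(s',S')$ if $s<s'$, $S'\subset S$ and $\mathcal F(s,S)\leq\mathcal F(s',S')$. A chain without a largest element contains a cofinal increasing sequence $(s^k,S^k)$. By dominated convergence, $(\sup s^k,\bigcap S^k)$ is an upper bound for it. Zorn's lemma gives a maximal element $(s,S)$ with $\mathcal F(s,S)\geq\mathcal F(s_*,\C)>0$.

Suppose that $s<s_1$, and take $S_h$ from Proposition \ref{removal}. We have $\partial_sH=\varphi(s)(\kappa d-s)/s$, which is positive on $S$. By Lemma \ref{weight} and \eqref{rate},
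\begin{align*}
\mathcal F(s+h,S_h)-\mathcal F(s,S)&\geq\varepsilon h+\frac{h\varphi(s)}s\int_{Q\setminus S}(\kappa d-s)\\
&\qquad-\varphi(s)\int_{Q\cap(S\setminus S_h)}g(s,d)-o(h)\ \geq\ \varepsilon h-o(h)\ .
\end{align*}
This contradicts maximality, so $s=s_1$. Then $\psi(d)=0$ on $S$, because $d\geq s_1>r$ there. Also $H(s_1,d)\leq\int_{s_1}^\infty t^{-p}dt=(\kappa-1)s_1^{1-p}$. Hence $\mathcal F(s_1,S)>0$ gives
\[
\int_Q\psi(d)\leq(\kappa-1)s_1^{1-p}+\varepsilon\ .
\]
Let $\varepsilon\to0$ and $s_1\to1$. $\Box$

\pf{Proof of \eqref{cell}.} We begin in the smooth setting. Let $E\subset Q$ have positive measure, and choose $r=(|E|/(6p))^{\kappa-1}$. Since $p^{\kappa-1}\leq e$, Proposition \ref{tail} gives
\[
\int_Ed\geq r|E|-6r^p=\frac{r|E|}\kappa\geq\frac{6^{1-\kappa}}{e\kappa}|E|^\kappa\ .
\]
The function $d$ is a constant multiple of $(1+\det\sigma)\det DU$, and both $d$ and $\det DU$ have mean one. By \eqref{ell}, with $\kappa$ in place of $\delta$, the ratio of two values of $1+\det\sigma$ is at most $4\kappa^2$. So $\det DU\geq d/(4\kappa^2)$, and
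\begin{equation}\label{cellk}
\int_E\det DU\geq\frac{|E|^\kappa}{2\,\kappa^3\,6^\kappa}\ .
\end{equation}

Now let $\sigma$ be measurable and periodic, satisfying \eqref{class}, and let $\kappa>\delta$. Then $\sigma$ has values in the bounded open set $\mathcal O_\kappa$. This set is connected. Indeed, without leaving it we can reduce the antisymmetric part of a matrix to zero, then reduce its larger eigenvalue to the smaller one, and finally move along the scalar matrices to $I$.

Approximate $\sigma$ by $\mathcal O_\kappa$-valued step functions on fine square grids. In thin layers along the grid lines, join each value to $I$ by a smooth path in $\mathcal O_\kappa$. We obtain smooth periodic $\mathcal O_\kappa$-valued functions $\sigma_k$ with $\sigma_k\to\sigma$ almost everywhere. Their cell solutions satisfy the energy estimate
\[
\|DU_k-DU\|_{L^2(Q)}\leq2\kappa\,\|(\sigma_k-\sigma)DU^T\|_{L^2(Q)}\to0\ .
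\]
So $\det DU_k\to\det DU$ in $L^1(Q)$, and \eqref{cellk} holds for $U$. Finally let $\kappa\to\delta$. $\Box$

\section{The local bound and its optimality.}\label{local}
We pass from the cell to an arbitrary square by comparing Jacobians. For adjoint equations the same passage is made in \cite{lyyz}, by means of Bauman's Harnack inequality \cite{bau}. The analogue that we need has a short direct proof.

\begin{lemma}\label{harnack}
Let $\sigma$ satisfy \eqref{class} in $Q$. Let $U,U'$ be $\sigma$-harmonic in $Q$, and assume that the associated mappings $f_\xi,f'_\xi$ are one-to-one for all $\xi\neq0$. Then there is a constant $c>0$ such that
\[
M^{-1}|\det DU'|\leq c\,|\det DU|\leq M|\det DU'|\qquad\hbox{a.e. in }\tfrac12Q\ ,
\]
where $M$ depends only on $\delta$.
\end{lemma}

\pf{Proof.} For $z\neq z'$, consider the invertible real linear maps
\[
A(z,z')\xi=f_\xi(z)-f_\xi(z')\ ,\qquad A'(z,z')\xi=f'_\xi(z)-f'_\xi(z')\ .
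\]
Let $z_0$ be the center of $\frac12Q$ and $z_1$ one of its vertices. Composing $U$ and $U'$ on the left with invertible linear maps, we may assume that $A(z_1,z_0)=A'(z_1,z_0)=I$. This multiplies each Jacobian by a nonzero constant.

A quasiconformal mapping of $Q$ is quasisymmetric on the closure of $\frac34Q$, with bounds depending only on its distortion \cite[Section 3.6]{aim}. So there is $M_0=M_0(\delta)$ such that
\[
M_0^{-1}|\xi|\leq|f_\xi(\zeta)-f_\xi(z)|\leq M_0|\xi|\qquad\hbox{for }z\in\tfrac12Q,\ \zeta\in\partial(\tfrac34Q)\ ,
\]
and likewise for $f'_\xi$.

Let $|\xi|>M_0^2|\xi'|$ and $z\in\frac12Q$. The mapping $f=f_\xi-f'_{\xi'}$ is quasiregular. By the last inequalities, $f-f(z)$ and $f_\xi-f_\xi(z)$ have the same winding number along $\partial(\frac34Q)$, namely one. So $f$ takes the value $f(z)$ only once in $\frac34Q$. Thus $A(z,z')\xi\neq A'(z,z')\xi'$ for distinct $z,z'\in\frac12Q$.

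This means that $\|A^{-1}A'\|\leq M_0^2$, and so $|\det A'|\leq M_0^4|\det A|$. Now $|\det A(z,z')|=|[W(z)-W(z')]|$, and quasiconformal mappings are differentiable almost everywhere. Letting $z'\to z$ along a fixed direction and using \eqref{metric}, we get $|\det DU'|\leq M_0^4|\det DU|$. The other inequality follows by symmetry. $\Box$

\pf{Proof of Theorem \ref{main}.} It remains to prove \eqref{bound}. Condition \eqref{class} is preserved by similarities of the plane, so we may assume $2P=Q$. Extend $\sigma|_Q$ periodically and let $U'$ be its cell solution. By Lemma \ref{inj}, Lemma \ref{harnack} applies to $U$ and $U'$. Both Jacobians are nonnegative. By \eqref{cell} and the comparison, both are positive almost everywhere, and
\[
\frac{\int_E\det DU}{\int_P\det DU}\geq\frac1{M^2}\,\frac{\int_E\det DU'}{\int_Q\det DU'}\geq\frac1{2M^2\delta^3\,24^\delta}\left(\frac{|E|}{|P|}\right)^\delta.\qquad\Box
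\]

\pf{Proof of Corollary \ref{cor}.} Each point of $\Omega$ has a neighborhood that $U$ maps homeomorphically onto a disc. Let $2P$ lie in such a neighborhood, and let $\mathcal J>0$ be the mean of $\det DU$ on $P$. Applying \eqref{bound} to $E=P\cap\{\det DU<t\mathcal J\}$ gives
\[
|P\cap\{\det DU<t\mathcal J\}|\leq(t/C)^{1/(\delta-1)}|P|\qquad\hbox{for all }t>0\ .
\]
This is the weak-type bound. For a cell solution it holds on every square. It then bounds the mean of $(\mathcal J/\det DU)^{1/(q-1)}$ on $P$, uniformly in $P$, whenever $q>\delta$. This is the $A_q$ condition. $\Box$

\pf{Proof of Theorem \ref{sharp}.} Let $\delta=\delta(\K)$. We normalize as in Section \ref{prel}, which preserves rotation invariance. The point $(c,b)=(1,0)$ minimizes the maximum in \eqref{delta}. Hence zero is a convex combination of the gradients in $(c,b)$ of finitely many quotients attaining that maximum. Call the corresponding matrices $\sigma^k$ and the weights $\theta_k$. Rotating each matrix leaves its quotient unchanged, so we may assume
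\[
\sigma^k=\begin{pmatrix}\lambda_k&-h_k\\ h_k&\lambda_k'\end{pmatrix}\in\K\ ,\qquad\lambda_k\leq\lambda_k'\ ,\qquad\frac{1+\det\sigma^k}{2\lambda_k}=\delta\ .
\]
The derivatives in $c$ and $b$ are $(1-\det\sigma^k)/(2\lambda_k)$ and $-h_k/\lambda_k$. Therefore
\[
\sum_k\frac{\theta_k}{\lambda_k}=\sum_k\frac{\theta_k\det\sigma^k}{\lambda_k}=\delta\ ,\qquad\sum_k\frac{\theta_kh_k}{\lambda_k}=0\ .
\]
The $H$-limit of a laminate with layers normal to the $x_1$ axis is found by averaging $1/\sigma_{11}$, $\sigma_{12}/\sigma_{11}$, $\sigma_{21}/\sigma_{11}$ and $\det\sigma/\sigma_{11}$ \cite{mt}. So the laminate of the $\sigma^k$ with proportions $\theta_k$ has $H$-limit ${\rm diag}(1/\delta,\delta)$. All rotations of this matrix are $H$-limits of $\K$-valued coefficients as well.

Center the coefficient $\sigma_0$ of \eqref{meyers} at the center $x_0$ of $Q$, and extend its restriction to $Q$ periodically. Its values are rotations of ${\rm diag}(1/\delta,\delta)$. Recall that $H$-convergence is local, metrizable, and implied by convergence almost everywhere \cite{mt}. Approximating by step functions and laminating, we find periodic $\K$-valued coefficients $\sigma_j$ that $H$-converge to $\sigma_0$.

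Their cell solutions $U_j$, normalized to have mean zero on $Q$, converge weakly in $W^{1,2}(Q)$ to the cell solution $U'$ of $\sigma_0$. The Jacobians converge as distributions, and hence as nonnegative measures. The mappings $f_\xi$ associated with $U_0(x-x_0)$ are complex multiples of $U_0(x-x_0)$, up to constants, so Lemma \ref{harnack} applies. For the disc $B_r$ centered at $x_0$, with $r<1/4$, it gives
\[
\lim_{j\to\infty}\int_{B_r}\det DU_j=\int_{B_r}\det DU'\leq C'r^{2\delta}\ ,
\]
with $C'$ independent of $r$. As $r\to0$, this rules out a uniform lower bound $C|B_r|^{\delta'}$ with $\delta'<\delta$. $\Box$

\section{Miscellaneous proofs.}\label{misc}
\pf{Proof of Lemma \ref{alg}.} We work at one point. By homogeneity we may assume $d=1$ and $|n_3|=1$, so that $|n_1|^2-|n_2|^2=1$. Put $t=\sqrt s$ and
\[
F=\bar n_1w_1-\bar n_2w_2\ ,\qquad F'=n_1w_2-n_2w_1\ .
\]
This substitution preserves the Hermitian form on $\C^2$. So \eqref{d} and \eqref{strict} become
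\[
\det DF-\det DF'=\kappa\ ,\qquad|DF\,v|^2>|v|^2+|DF'v|^2\quad(v\neq0)\ .
\]
Hence $\det DF>0$, and the singular values of $DF$ can be written as $\cosh y_1\leq\cosh y_2$, with $y_i\geq0$. By the min-max principle, those of $DF'$ are at most $\sinh y_1$ and $\sinh y_2$. Therefore $\cosh(y_2-y_1)\leq\kappa\leq\cosh(y_2+y_1)$. Setting
\[
C_\pm=\cosh\frac{y_2\pm y_1}2\ ,\qquad C_0=\sqrt{\frac{\kappa+1}2}\ ,
\]
we have $1\leq C_-\leq C_0\leq C_+$. Since $Z=F-\bar n_3tz$,
\[
\det DZ\geq(|F_z|-t)^2-|F_{\bar z}|^2=(\cosh y_1-t)(\cosh y_2-t)=:\Delta\ .
\]
The addition formulas give
\begin{align*}
\Delta&=C_+^2+C_-^2-2tC_+C_-+t^2-1\\
&=(1-t^2)(C_+^2-1)+(C_--tC_+)^2\\
&=(1-t^2)(C_-^2-1)+(C_+-tC_-)^2\ .
\end{align*}
If $t\geq1$, the last expression gives $\Delta\geq(1-t^2)(C_0^2-1)=\frac12g(t^2,1)$.

If $t<1$, then $\Delta$ is increasing in $C_+$ for $C_+\geq C_-$, so
\[
\Delta\geq\tfrac12(\kappa-1)(1-t^2)+(C_--tC_0)^2\ .
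\]
This suffices if $\Lambda t^2\geq1$. Otherwise put $\varepsilon=1/(4\gamma)$ and note that $C_0^2=(1-\varepsilon)\Lambda$. Then $tC_0<1$, and
\[
(C_--tC_0)^2\geq(1-tC_0)^2=\varepsilon(1-\Lambda t^2)+\big(\sqrt{1-\varepsilon}-t\sqrt\Lambda\big)^2\ .
\]
Again $\Delta\geq\frac12g(t^2,1)$. $\Box$

\pf{Proof of Lemma \ref{weight}.} Note that
\[
\gamma-p=\frac1{2(\kappa-1)}\ ,\qquad\Lambda(\gamma-1)=\gamma\ ,\qquad4\gamma(\kappa-1)=6\Lambda\ .
\]
Let $s_0=r/\Lambda$ and $\bar s=\max\{s,s_0\}$, and define
\[
\varphi(s)=s^{-p}\Big(1-\tfrac12(s_0/\bar s)^{\gamma-p}\Big)\ .
\]
Fix $d$ and let $\Theta(s)=H(s,d)+(\kappa-1)\varphi(s)(d-s)$. For $s\neq s_0$,
\[
\Theta'(s)=(\kappa-1)s^{-p}(s^p\varphi)'(s)\,(d-s)\ .
\]
This is zero for $s<s_0$, and equals $\frac14s_0^{\gamma-p}s^{-\gamma-1}(d-s)$ for $s>s_0$. Since $\Theta$ vanishes at infinity,
\[
\Theta(s)=\frac1{4\gamma}\,s_0^{\gamma-p}\,\bar s^{-\gamma}(\Lambda\bar s-d)\ .
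\]
We have $\varphi(s)\geq\frac12s_0^{\gamma-p}\bar s^{-\gamma}$ and $(d-\Lambda s)_+\geq(d-\Lambda\bar s)_+$. Hence
\[
H(s,d)+\varphi(s)g(s,d)=\Theta(s)+\frac{\varphi(s)}{2\gamma}(d-\Lambda s)_+\geq\Theta(s)_+\ .
\]
Finally, $\Theta$ is nondecreasing on $(0,d]$. So for $s\leq d$,
\[
\Theta(s)_+\geq\Theta(0+)_+=\frac{(r-d)_+}{4\gamma s_0^p}=\Lambda^{p-1}\psi(d)\geq\psi(d)\ .\qquad\Box
\]

\pf{Proof of \eqref{table}.} On $\mathcal M(\alpha,\beta)$ we have $1/\lambda(\sigma)\leq1/\alpha$ and $\det\sigma/\lambda(\sigma)\leq\beta$. The choice $c=\sqrt{\alpha\beta}$, $b=0$ gives $\delta\leq\sqrt{\beta/\alpha}$. For the single matrix ${\rm diag}(\alpha,\beta)$ the quotient in \eqref{delta} is $(c^2+\alpha\beta+b^2)/(2c\alpha)\geq\sqrt{\beta/\alpha}$. This proves the first line.

For $\sigma=tI$ the quotient is $(c^2+t^2+b^2)/(2ct)$. Its maximum over $[\alpha,\beta]$ is attained at an endpoint, and is smallest for $b=0$, $c=\sqrt{\alpha\beta}$. This proves the second line.

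The Beltrami class contains ${\rm diag}(1/K,K)$, and it is contained in $\mathcal M(1/K,K)$ by \cite[Proposition 1.8]{AN}. So the third line follows from the argument for the first. $\Box$

\section{Further results and connections.}\label{further}
\subsection{Primary pairs.}
Let $|\mu|+|\nu|\leq(K-1)/(K+1)$, with $K>1$, on a bounded convex domain $\Omega$. Let $\Phi,\Psi$ solve $f_{\bar z}=\mu f_z+\nu\overline{f_z}$, with $\re\Phi=x_1$ and $\re\Psi=x_2$ on $\partial\Omega$. The conjecture of \cite{bdis}, proved in \cite{AN}, states that $\im(\Phi_z\overline{\Psi_z})>0$ almost everywhere.

By \cite[Theorem 2.4]{AN}, $U=(\re\Phi,\re\Psi)$ is a sense preserving $\sigma$-harmonic homeomorphism, with $\sigma$ determined by \eqref{beltrami}. Moreover
\[
\im(\Phi_z\overline{\Psi_z})=\tfrac14(1+{\rm Tr}\,\sigma+\det\sigma)\det DU\ .
\]
So Corollary \ref{cor} gives a quantitative form of the conjecture for every $K$. For each $D\subset\subset\Omega$ there is $C$ such that
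\[
|\{z\in D:\ \im(\Phi_z\overline{\Psi_z})<t\}|\leq C\,t^{1/(K-1)}\qquad\hbox{for all }t>0\ .
\]
The exponent is attained on the unit disc by $\Phi=z|z|^{K-1}$, $\Psi=-i\Phi$.

\subsection{Upper bounds.}
For quasiconformal mappings, the exponents $K$ and $1/K$ of the lower and upper area bounds are reciprocal. One might therefore expect $\int_E\det DU\leq C|E|^{1/\delta(\K)}$ locally. This is false in general.

Let $0<k<1$, $z=re^{i\theta}$, $\mu=0$ and $\nu=ke^{3i\theta}$. The corresponding matrices satisfy $(1+\det\sigma)/(2\lambda(\sigma))=(1+k^2)/(1-k^2)$, so $\delta$ is at most this number. Define $\tau\in(0,1)$ and $c$ by
\[
\frac{1-\tau}{1+\tau}\cdot\frac{2-\tau}{2+\tau}=k^2\ ,\qquad c=-k\,\frac{1+\tau}{2-\tau}\ .
\]
Differentiation shows that $f=r^\tau(ae^{i\theta}+c\,\bar ae^{2i\theta})$ solves $f_{\bar z}=\nu\overline{f_z}$ for every $a\in\C$. Since $c^2=(1-\tau^2)/(4-\tau^2)<1$, each such $f$ with $a\neq0$ has degree one, and is one-to-one. Let $U$ be formed by the real parts of the solutions with $a=1$ and $a=-i$. By \cite[Proposition 2.2]{AN}, $U$ is one-to-one. Its Jacobian is positive for $z\neq0$ and homogeneous of degree $2\tau-2$. So its integral over a disc $B$ centered at the origin is a constant times $|B|^\tau$, whereas
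\[
\tau<\frac{1-k^2}{1+k^2}\leq\frac1\delta\ .
\]
We do not determine the optimal exponent in the upper bound for a general set $\K$. Nor do we claim that the constant in \eqref{cell} is the best one.

\begin{thebibliography}{99}\small
\bibitem{iw} A. Agazzi, K. Astala, R. Ba\~nuelos et al., Sharp higher integrability theory, Part I: The $L^p$-norm of the Beurling--Ahlfors transform, arXiv:2609.28311.
\bibitem{AN01} G. Alessandrini and V. Nesi, Univalent $\sigma$-harmonic mappings, Arch. Ration. Mech. Anal. 158 (2001), 155--171.
\bibitem{AN} G. Alessandrini and V. Nesi, Beltrami operators, non-symmetric elliptic equations and quantitative Jacobian bounds, Ann. Acad. Sci. Fenn. Math. 34 (2009), 47--67. Statements are numbered as in arXiv:0707.0727.
\bibitem{AN18} G. Alessandrini and V. Nesi, Locally invertible $\sigma$-harmonic mappings, Rend. Mat. Appl. (7) 39 (2018).
\bibitem{astala} K. Astala, Area distortion of quasiconformal mappings, Acta Math. 173 (1994), 37--60.
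\bibitem{aim} K. Astala, T. Iwaniec and G. Martin, \emph{Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane}, Princeton University Press, 2009.
\bibitem{aj} K. Astala and J. J\"a\"askel\"ainen, Homeomorphic solutions to reduced Beltrami equations, arXiv:0812.2322.
\bibitem{bau} P. Bauman, Positive solutions of elliptic equations in nondivergence form and their adjoints, Ark. Mat. 22 (1984), 153--173.
\bibitem{bdis} B. Bojarski, L. D'Onofrio, T. Iwaniec and C. Sbordone, $G$-closed classes of elliptic operators in the complex plane, Ricerche Mat. 54 (2005), 403--432.
\bibitem{clr} D. Chelkak, B. Laslier and M. Russkikh, Bipartite dimer model: perfect t-embeddings and Lorentz-minimal surfaces, arXiv:2109.06272.
\bibitem{fed} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.
\bibitem{j} J. J\"a\"askel\"ainen, On reduced Beltrami equations and linear families of quasiregular mappings, arXiv:1009.2614.
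\bibitem{lyyz} X. Lu, J. Yan, B. Yu and Y. Zhou, Sharp Hessian integrability for the planar Monge--Amp\`ere equation, arXiv:2610.21956.
\bibitem{lc} K. A. Lurie and A. V. Cherkaev, Exact estimates of conductivity of composites formed by two isotropically conducting media taken in prescribed proportion, Proc. Roy. Soc. Edinburgh Sect. A 99 (1984), 71--87.
\bibitem{meyers} N. G. Meyers, An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations, Ann. Scuola Norm. Sup. Pisa (3) 17 (1963), 189--206.
\bibitem{minty} G. J. Minty, Monotone (nonlinear) operators in Hilbert space, Duke Math. J. 29 (1962), 341--346.
\bibitem{mt} F. Murat and L. Tartar, $H$-convergence, in \emph{Topics in the Mathematical Modelling of Composite Materials}, Birkh\"auser, 1997, 21--43.
\bibitem{nt} T. M. Nascimento and E. V. Teixeira, Sharp Hessian integrability for fully nonlinear elliptic supersolutions in low dimensions, arXiv:2609.06817.
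\end{thebibliography}
\end{document}
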